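\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}
\title{Nonlinear gauge symmetries and generic dilaton gravity\\
on the Moyal plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform two-dimensional dilaton gravity with an arbitrary polynomial
potential $V$, keeping the Moyal product fixed and the gauge symmetries
untwisted. The action is given in closed form. It has $\deg V+3$ gauge
fields and as many first-class constraints, and this number is minimal among
first order star-polynomial actions. The models are real in Euclidean
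signature. In Lorentzian signature a real deformation by abelian fields
exists only for $\deg V\le 1$, while higher degrees can be reached with
complex fields. With a tower of abelian fields, the construction covers all
analytic dilaton potentials to all orders in the noncommutativity parameter.
\end{abstract}

\section{Introduction}
A field theory on the noncommutative plane is obtained by multiplying the
fields with the Moyal product
\begin{equation}
F\star G=F(\sigma)\exp\left(\frac i2\,\theta^{\mu\nu}
\overleftarrow\partial_\mu\overrightarrow\partial_\nu\right)G(\sigma),
\label{star}
\end{equation}
where $\sigma^0,\sigma^1$ are the coordinates and $\theta\neq0$ is a real
constant antisymmetric matrix. The product is associative, the
$\partial_\mu$ are derivations, the integral is a trace, and complex
conjugation reverses the order of the factors. Local symmetries rarely
survive this replacement, and when they do the price is usually some
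additional gauge fields. We ask which gravity theories in two dimensions
survive it, and how many fields they need.

In light-cone components, commutative dilaton gravity \cite{GKV} has the
action
\begin{equation}
S=\int x\,(de+\omega\wedge e)+y\,(df-\omega\wedge f)+\phi\,d\omega
+\bigl(V(\phi)+xy\,U(\phi)\bigr)\,e\wedge f .
\label{dil}
\end{equation}
Here $e,f$ form the zweibein, $\omega$ is the spin connection, $\phi$ is the
dilaton, and $x,y$ are auxiliary scalars. This is a Poisson sigma model
\cite{PSM} with the tensor
\begin{equation}
\pi^{x\phi}=x,\qquad \pi^{y\phi}=-y,\qquad \pi^{xy}=-V(\phi)-xy\,U(\phi).
\label{piV}
\end{equation}
On shell its three gauge symmetries are the diffeomorphisms and the local
Lorentz transformations. A dilaton-dependent conformal transformation
removes $U$.

Two cases with $U=0$ have known Moyal deformations. Cacciatori et al.\
\cite{CC} treated the Jackiw--Teitelboim (JT) model, where $V$ is linear.
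Vassilevich \cite{V05} introduced a canonical bracket for space-time
noncommutative theories, proved that its first-class constraints generate
gauge symmetries, and deformed the conformally transformed Witten black
hole, where $V$ is constant. Both models have one additional gauge field,
which decouples at $\theta=0$. The deformation of generic dilaton gravities
and of the conformal transformation was left open in \cite{V05}.

Vassilevich, Fresneda and Gitman \cite{VFG} then showed that no quadratic
terms can be added to the potential of the noncommutative JT model. This was
taken as evidence that generic potentials require a different notion of
symmetry \cite{VFG,GM}. One may twist the Leibniz rule \cite{Bal}, or expand
in $\theta$ with the Seiberg--Witten map \cite{SW}. One may also let the
diffeomorphisms act on the star product. This gives an action for every $V$
\cite{V09}, but the transformations then change a non-dynamical symplectic
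form and connection. With the product (\ref{star}) fixed and the ordinary
Leibniz rule, we know of no earlier closed-form model with a nonlinear
potential.

In this paper we construct such models. Section 2 reduces the closure of the
constraints to a Jacobi identity for matrices. In section 3 we solve this
identity for every polynomial $V$, using $\deg V$ additional gauge fields
(Theorem \ref{Tex}). We then treat analytic $U$ and $V$ and deform the
conformal transformation (Theorem \ref{Tan}). In section 4 we prove that
the number of fields is optimal. We also prove that for $\deg V\ge2$ the
additional fields cannot decouple, and cannot be abelian in a real Lorentzian
deformation (Theorem \ref{Tno}). In particular a quadratic potential needs
five gauge fields, one more than was allowed in \cite{VFG}.

\section{Constraints and the Jacobi identity}
From now on the stars are omitted. Take scalars $X^i$ and one-forms
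$A_i=A_{i\mu}d\sigma^\mu$, $i=1,\dots,d$. The fields are complex unless
stated otherwise. For definiteness they are Schwartz functions, up to
additive constants in the scalars. Write
$\langle\alpha,v\rangle=\int d^2\sigma\,\alpha_iv^i$.

Let $\Pi^i_X(\alpha)$ be noncommutative polynomials in $X$ and $\alpha$,
linear in $\alpha$, such that
\[
\pi(\alpha,\beta)=\langle\alpha,\Pi_X(\beta)\rangle
\]
is antisymmetric. We study the actions
\begin{equation}
S=\int X^i\,dA_i-\pi(A_0,A_1),
\label{act}
\end{equation}
where $A_\mu=(A_{i\mu})$. The second term is the general star-polynomial
two-form without derivatives. All actions of \cite{CC,V05,VFG} are of this
type. Define the polynomials $c_i(\alpha,\beta)$ and the functional $J$ by
\begin{align*}
\delta_X\pi(\alpha,\beta)&=\langle c(\alpha,\beta),\delta X\rangle,\\
J(\alpha,\beta,\gamma)&=\pi(c(\alpha,\beta),\gamma)
+\pi(c(\beta,\gamma),\alpha)+\pi(c(\gamma,\alpha),\beta).
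\end{align*}

In canonical form,
$S=\langle\partial_0A_1,X\rangle-\langle A_0,G\rangle$ with the constraints
\[
G=\Pi_X(A_1)-\partial_1X .
\]
The bracket of \cite{V05} is
\begin{equation}
\{F,F'\}=\int d^2\sigma\left(
\frac{\delta F}{\delta A_{i1}}\frac{\delta F'}{\delta X^i}
-\frac{\delta F}{\delta X^i}\frac{\delta F'}{\delta A_{i1}}\right).
\label{br}
\end{equation}
Put $G[\alpha]=\langle\alpha,G\rangle$. The constraints are first class if
$\{G[\alpha],G[\beta]\}=G[\tilde c]$ for some star polynomials $\tilde c_i$
in $X,A_1,\alpha,\beta$ and their derivatives.

\begin{lemma}\label{Lfree}
A star polynomial in some fields and their derivatives which vanishes for all
values of the fields is zero in the free algebra on these symbols.
\end{lemma}
\noindent\textbf{Proof.} By polarisation we may take it multilinear in $n$
fields. Its Fourier kernel is a sum over the orderings $s$ of the fields,
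\[
\sum_s p_s(k_1,\dots,k_n)\exp\Bigl(-\frac i2\sum_{a<b}
\theta^{\mu\nu}k_{s(a)\mu}k_{s(b)\nu}\Bigr),
\]
where the polynomials $p_s$ record the derivatives. Different orderings give
different quadratic forms, whose exponentials are linearly independent over
the polynomials. Hence all $p_s$ vanish. $\Box$

\begin{theorem}\label{Tjac}
The following conditions are equivalent.\\
{\rm(1)} The constraints of (\ref{act}) are first class.\\
{\rm(2)} $J=0$ as a linear combination of cyclic words.\\
{\rm(3)} For every $N$, replacing the fields by $N\times N$ matrices and the
integral by the trace turns $\pi$ into a Poisson tensor on $\Mat_N^d$.\\
When they hold, (\ref{act}) has the $d$ gauge symmetries
\begin{equation}
\delta X=\Pi_X(\epsilon),\qquad
\delta A_\mu=\partial_\mu\epsilon+c(\epsilon,A_\mu).
\label{gauge}
\end{equation}
\end{theorem}
\noindent\textbf{Proof.} The integral of a derivative vanishes, so
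\begin{equation}
\pi(\partial_\mu\alpha,\beta)+\pi(\alpha,\partial_\mu\beta)
+\langle c(\alpha,\beta),\partial_\mu X\rangle=0.
\label{tot}
\end{equation}
The derivatives of $G[\alpha]$ with respect to $A_1$ and $X$ are
$-\Pi_X(\alpha)$ and $\partial_1\alpha+c(\alpha,A_1)$. Inserting them in
(\ref{br}) and using (\ref{tot}), we get
\[
\{G[\alpha],G[\beta]\}=G[c(\alpha,\beta)]-J(\alpha,\beta,A_1).
\]
Thus (2) implies (1).

Write $J(\alpha,\beta,A_1)=\langle\alpha,j\rangle$, where $j$ is a
polynomial in $X,\beta,A_1$ without derivatives. If (1) holds, variation
with respect to $\alpha$ and Lemma \ref{Lfree} show that $j$ lies in the
ideal of the free algebra generated by $G$ and its derivatives. The
substitution $\partial_1X\to\Pi_X(A_1)$, extended recursively to the
derivatives of $\partial_1X$, annihilates this ideal and does not change $j$.
Hence $j=0$, which is (2).

For matrices, $J$ is the Jacobiator of three linear functions. No nonzero
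polynomial vanishes on matrices of all sizes, so (2) and (3) are equivalent.

Finally,
\begin{align*}
\delta S={}&\langle\delta A_0,\partial_1X-\Pi_X(A_1)\rangle
-\langle\delta A_1,\partial_0X-\Pi_X(A_0)\rangle\\
&+\langle\partial_0A_1-\partial_1A_0-c(A_0,A_1),\delta X\rangle .
\end{align*}
Substitute (\ref{gauge}). The terms with two derivatives cancel after
integration by parts, those with one derivative cancel by (\ref{tot}), and
the rest is $-J(\epsilon,A_0,A_1)=0$. $\Box$

\medskip
Condition (3) says that $\Pi$ is a double Poisson bracket on a free algebra
in the sense of Van den Bergh \cite{VdB}. The tensor with $N=1$ describes the
commutative limit.

Let $U=0$ and let $V$ be a polynomial. We call (\ref{act}) a
\emph{deformation} of (\ref{dil}) if its constraints are first class and the
commutative tensor has the following property. After a polynomial
automorphism $X\mapsto(x,y,\phi,\psi_1,\dots,\psi_{d-3})$ of $\CC^d$, its
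components with a $\psi$ index vanish at $\psi=0$, and the other components
are given there by (\ref{piV}). The commutative field equations then preserve
the sector $\psi=0$, and in this sector $x,y,\phi,e,f,\omega$ obey the
equations of (\ref{dil}). A deformation is called
\begin{itemize}
\item \emph{abelian} if the components with a $\psi$ index vanish everywhere,
so that at $\theta=0$ the additional one-forms $b^j$ enter only through
$\psi_j\,db^j$;
\item \emph{decoupled} if the commutative tensor is the sum of (\ref{piV})
and a tensor on the space of the $\psi_j$;
\item \emph{Lorentzian} if $S$ is real for real fields, and the automorphism
and $V$ have real coefficients.
\end{itemize}
The models of \cite{CC,V05} have all three properties.

\section{Noncommutative gravity with an arbitrary potential}
Let $V$ have degree $k\ge0$, and let
\[
w(u)=\int_0^uV=w_1u+\dots+w_ku^k+\nu u^{k+1}.
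\]
We add scalars $P_0,\dots,P_{k-1}$ and one-forms $a^0,\dots,a^{k-1}$, and
collect them with the help of a commuting parameter $u$:
\[
P=\nu u^k+\sum_{j<k}P_ju^j,\qquad a=\sum_{j<k}a^ju^{-j-1},\qquad
R=(u-\phi)^{-1}=\sum_{j\ge0}\phi^ju^{-j-1}.
\]
For a Laurent series $F$ in $u^{-1}$, let $F_+$ be its polynomial part,
$F_-=F-F_+$, and $\Res F$ the coefficient of $u^{-1}$. Consider the action
\begin{align}
S={}&\int x\,(de+\omega\wedge e)+y\,(df+f\wedge\omega)
+\phi\,(d\omega+\omega\wedge\omega)\nonumber\\
&+\int\Res\Bigl[P\,da+(e-ya)P\wedge(f-ax)R\nonumber\\
&\qquad\qquad-\tfrac12\,Pa\wedge(Pa)_++\tfrac12\,aP\wedge(aP)_+\Bigr].
\label{main}
\end{align}
Only finitely many terms contribute to the residue, so this is a star
polynomial.

\begin{theorem}\label{Tex}
The action (\ref{main}) is an abelian deformation of the dilaton gravity with
potential $V$ and $U=0$. It has $d=k+3$ gauge symmetries (\ref{gauge}). For
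an argument $(e,f,\omega,a)$ the map $\Pi$ is
\begin{equation}
\begin{aligned}
\Pi^x&=x\omega-\Res P\zeta, &
\Pi^\phi&=yf-ex+[\phi,\omega],\\
\Pi^y&=-\omega y+\Res\eta P,\quad &
\Pi^P&=(Pa)_+P-P(aP)_++(P\zeta y-x\eta P)_+,
\end{aligned}
\label{Pi}
\end{equation}
where $\eta=R(e-ya)$ and $\zeta=(f-ax)R$.
\end{theorem}
\noindent\textbf{Proof.} We first verify condition (3) of Theorem \ref{Tjac}
for (\ref{Pi}), so let all variables be $N\times N$ matrices. The space of
$2N\times2N$ matrix polynomials $L(u)$ of degree at most $\max(k,1)$ carries
the Sklyanin bracket
\[
\{L_{ab}(u),L_{cd}(v)\}
=\frac{L_{ad}(u)L_{cb}(v)-L_{ad}(v)L_{cb}(u)}{u-v},
\]
which is a Poisson bracket \cite{FT}. Represent covectors by series
$\xi=\xi_-$, paired with $\delta L$ by $\Res\tr\xi\,\delta L$. The bracket
of two covectors is then $\Res\tr\xi'H(\xi)$, where
\begin{equation}
H(\xi)=(L\xi)_+L-L(\xi L)_+=\bigl(L(\xi L)_--(L\xi)_-L\bigr)_+
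\label{adler}
\end{equation}
is the Adler map \cite{Adler}. To see this, take $\xi=\xi_0/(u-v)$, for which
$(L\xi)_-=L(v)\xi$ and $(\xi L)_-=\xi L(v)$.

Consider the affine subspace $\mathcal N$ and the covectors along it given by
\begin{equation}
L=\begin{pmatrix}P&x\\ y&u-\phi\end{pmatrix},\qquad
\xi=\begin{pmatrix}a&\zeta\\ \eta&-\omega/u\end{pmatrix}.
\label{slice}
\end{equation}
Since $\Res\eta=e$ and $\Res\zeta=f$, the restriction of $\xi$ to
$\mathcal N$ is
\begin{equation}
\tr\,(e\,\delta x+f\,\delta y+\omega\,\delta\phi+\Res a\,\delta P).
\label{pair}
\end{equation}
The definitions of $\eta$ and $\zeta$ give $(L\xi)_{21}=e$ and
$(\xi L)_{12}=f$. Therefore
\begin{align*}
(L\xi)_-&=\begin{pmatrix}(Pa)_-+x\eta&(P\zeta)_--x\omega/u\\
0&y\zeta+\phi\omega/u\end{pmatrix},\\
(\xi L)_-&=\begin{pmatrix}(aP)_-+\zeta y&0\\
(\eta P)_--\omega y/u&\eta x+\omega\phi/u\end{pmatrix}.
\end{align*}
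In the last expression of (\ref{adler}) only the entries $P$ and $u$ of the
outer factors $L$ contribute. We find
\[
H(\xi)=\begin{pmatrix}\Pi^P&\Pi^x\\ \Pi^y&-\Pi^\phi\end{pmatrix},
\qquad \deg_u\Pi^P<k .
\]
Thus $H(\xi)$ is tangent to $\mathcal N$.

The rest is a Dirac reduction. For constant $\alpha=(e,f,\omega,a)$, the form
(\ref{pair}) is the differential of a linear function on $\mathcal N$. By
adding terms linear in the transverse coordinates, extend it to a function
$F_\alpha$ with $dF_\alpha=\xi$ along $\mathcal N$. On $\mathcal N$ we have
$\{F_\alpha,F_\beta\}=\pi(\alpha,\beta)$, so $\pi$ is antisymmetric. The
Hamiltonian vector field of $F_\gamma$ is tangent to $\mathcal N$ and equals
$\Pi(\gamma)$ there. Hence
$\{\{F_\alpha,F_\beta\},F_\gamma\}=\pi(c(\alpha,\beta),\gamma)$ on
$\mathcal N$, and $J=0$. Both identities hold for all $N$, and therefore for
the star product.

Next we compute $\pi(A_0,A_1)$ from (\ref{Pi}) and (\ref{pair}). By cyclicity
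the terms with $\omega$ give
$-\int(x\,\omega\wedge e+y\,f\wedge\omega+\phi\,\omega\wedge\omega)$. With
the subscripts $0,1$ denoting space-time components, the other terms are
\begin{align*}
\int d^2\sigma\,\Res\bigl[&-(e_0-ya_0)P(f_1-a_1x)R+(e_1-ya_1)P(f_0-a_0x)R\\
&+Pa_0(Pa_1)_+-a_0P(a_1P)_+\bigr].
\end{align*}
Since $\pi$ is antisymmetric, we may antisymmetrise the last line. Then
(\ref{act}) becomes (\ref{main}).

It remains to take $N=1$. By (\ref{adler}), the variation of $\det L$ along
$H(\xi)$ is $\det L\cdot\tr((L\xi)_+-(\xi L)_+)=0$. So the coefficients $W_j$
of
\begin{equation}
W(u)=\det L=(u-\phi)P(u)-xy
\label{W}
\end{equation}
are Casimir functions. For $1\le j\le k$ we have $W_j=P_{j-1}-\phi P_j$, with
$P_k=\nu$. These relations are triangular, so $x,y,\phi$ and
$\psi_j=W_j-w_j$ are polynomial coordinates. From (\ref{Pi}) with $a=0$ we
read off $\pi^{x\phi}=x$, $\pi^{y\phi}=-y$ and
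$\pi^{xy}=-P(\phi)=-W'(\phi)$. At $\psi=0$ this is (\ref{piV}). $\Box$

\medskip
At $\theta=0$ the model is thus (\ref{dil}) with the lower coefficients of
$V$ promoted to scalars, which abelian gauge fields force to be constant.
Cangemi and Jackiw \cite{CJ} treat the cosmological constant in this way.
The choice (\ref{slice}) was suggested by the relation between Yangians and
finite $W$-algebras \cite{BK}. The question whether the Poisson structures
underlying these algebras come from double brackets is raised in \cite{BFM}.

For $k=0$, (\ref{main}) is the constant-potential action of \cite{V09} with
the star product frozen. For $k=1$ it is the $GL(2)$ BF theory underlying
\cite{CC}. For $k\ge2$ the structure functions depend on the fields. For
instance, at $k=2$ the residue in (\ref{main}) is
\begin{align*}
&P_0\,da^0+P_1\,da^1
+\sum_{i+j\le l\le2}e_{(i)}P_l\wedge f_{(j)}\,\phi^{\,l-i-j}\\
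&\quad-P_0a^0\wedge P_1a^0-\nu P_0(a^0\wedge a^1+a^1\wedge a^0)
-\nu P_1a^1\wedge a^1,
\end{align*}
where $e_{(i)}=(e,-ya^0,-ya^1)$, $f_{(j)}=(f,-a^0x,-a^1x)$ and $P_2=\nu$.

We turn to reality conditions, for real $V$. Take $y=\bar x$ and
$f=-\bar e$, with $\phi,P_j$ real and $\omega,a^j$ imaginary. Conjugation
then sends $\eta$ to $-\zeta$. By (\ref{Pi}), $\Pi^y=\overline{\Pi^x}$, and
$\Pi^\phi$, $\Pi^P$ are real. It follows that $-iS$ is real. After the
rescaling $A\to iA$ the zweibein components are conjugate to each other and
$\omega$ is a real connection for rotations. This is the Euclidean theory,
with $k+3$ real gauge fields and $k+3$ real gauge symmetries.

In Lorentzian signature one can keep all fields complex and use
$\mathrm{Re}\,S$. This real action has $2(k+3)$ real gauge symmetries and the
same field equations as $S$. At $\theta=0$ these equations have real
coefficients, so the imaginary parts can consistently be set to zero, which
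gives the Lorentzian theory (\ref{dil}) at $\psi=0$. This truncation also
restricts the one-forms, so it is weaker than a Lorentzian deformation as
defined in section 2. Theorem \ref{Tno} will show that no abelian Lorentzian
deformation exists for $k\ge2$.

The formulae (\ref{main}) and (\ref{Pi}) do not refer to $k$, and this allows
us to pass to general potentials. Let $U$ and $V$ be holomorphic in a simply
connected domain $\Omega\subset\CC$, and let $Q'=U$. We now take the fields
to be formal series in $\theta$ with smooth coefficients, compactly supported
for the one-forms and the gauge parameters. The leading term $\phi^{(0)}$ of
the dilaton takes values in $\Omega$. At each order in $\theta$ the star
inverse $R=(u-\phi)^{-1}$ is rational in $u$, with its only pole at
$\phi^{(0)}$.

Let the field $P(u)$ be holomorphic in $\Omega$. Let $a(u)$ be holomorphic
outside a compact subset of $\Omega$ and vanish at infinity. Put
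\[
\Res F=\oint\frac{du}{2\pi i}\,F(u),\qquad
F_+(u)=\oint\frac{dv}{2\pi i}\,\frac{F(v)}{v-u},
\]
where the contour lies in $\Omega$ and encloses all singularities of the
integrand there. With $\Phi=\Res\,(\exp(Q(u)/2)R)$, which is invertible,
define the noncommutative conformal transformation
\begin{equation}
\begin{gathered}
\tilde x=x\Phi^{-1},\qquad \tilde y=\Phi^{-1}y,\qquad
\tilde e=\Phi e,\qquad \tilde f=f\Phi,\\
\tilde\omega=\omega+\Res\bigl(\exp(Q(u)/2)\,R\,(e\tilde x+\tilde yf)\,R\bigr).
\end{gathered}
\label{conf}
\end{equation}

\begin{theorem}\label{Tan}
With these fields, (\ref{main}) is invariant under (\ref{gauge}) to all
orders in $\theta$. At $\theta=0$ the scalars $W'(u)$, $u\in\Omega$, are
Casimir functions. In the variables (\ref{conf}), the sector $W'=V\exp Q$ is
the dilaton gravity (\ref{dil}) with potentials $U$ and $V$. If $V\exp Q$ is
a polynomial of degree $k$, then $k+3$ gauge fields suffice.
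\end{theorem}
\noindent\textbf{Proof.} The proof of antisymmetry and of $J=0$ above did not
use $\nu\ne0$. If $P$ is a polynomial of degree less than $k$, the terms of
$a$ of order $u^{-k-1}$ and lower drop out of (\ref{Pi}) and of the pairing
with $\Pi^P$. Taking $\nu=0$ and $k$ large, we obtain both identities for
every polynomial $P$. At a given order in $\theta$ the identities are
continuous under locally uniform convergence of $P$ and of finitely many of
its space-time derivatives. Polynomials in $u$ are dense for this
convergence, by Runge's theorem applied to the Cauchy kernel. So the
identities hold for all $P$, and the last step in the proof of Theorem
\ref{Tjac} gives the invariance.

By the same continuity, (\ref{W}) consists of Casimir functions at
$\theta=0$. We may use $W'$ instead of $P$ as a variable, since
$P(u)=(u-\phi)^{-1}\int_\phi^uW'$. As before, $\pi^{xy}=-W'(\phi)$.

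From $\delta R=R\,\delta\phi\,R$ we get
$\langle\tilde A,\delta\tilde X\rangle=\langle A,\delta X\rangle$ for the
transformation (\ref{conf}). It is therefore an invertible change of
variables which preserves the kinetic term. At $\theta=0$ we have
$\Phi=\exp(Q(\phi)/2)$, and the chain rule gives
\[
\pi^{\tilde x\phi}=\tilde x,\qquad \pi^{\tilde y\phi}=-\tilde y,\qquad
\pi^{\tilde x\tilde y}=-\exp(-Q)\,W'(\phi)-U\tilde x\tilde y .
\]
For $W'=V\exp Q$ this is (\ref{piV}). For the last assertion, apply
(\ref{conf}) to the model of Theorem \ref{Tex}. $\Box$

\medskip
With $\Omega$ the right half-plane, this covers spherically reduced Einstein
gravity in any dimension. It also covers the Witten black hole in the string
frame, $U=-1/\phi$ and $V=-2\lambda^2\phi$, for which $V\exp Q$ is constant.

\section{Obstructions}
We return to polynomial actions and to $U=0$.

\begin{theorem}\label{Tno}
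Let (\ref{act}) be a deformation of the dilaton gravity with a polynomial
potential of degree $k$.\\
{\rm(1)} The number of gauge fields satisfies $d\ge k+3$.\\
{\rm(2)} If the deformation is decoupled, then $k\le1$.\\
{\rm(3)} If the deformation is abelian and Lorentzian, then $k\le1$.
\end{theorem}

All three bounds are attained, the first by Theorem \ref{Tex} and the others
by \cite{CC,V05}. Parts (2) and (3) hold for any finite number of additional
fields. The case $k=0$ is trivial, so let $k\ge1$.

The proof uses the topology of a symplectic leaf. Identify $\CC^3$ with the
set $\psi=0$ in $\CC^d$. The tensor (\ref{piV}) has the Casimir function
$C=xy+w(\phi)$, and it vanishes on the finite set $Z=\{x=y=V(\phi)=0\}$. The
level surfaces of $C$ are irreducible. With $Z$ removed they are therefore
connected, and they are the two-dimensional leaves in $\CC^3$.

Fix a real number $C_0$ for which $w-C_0$ has simple roots
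$\phi_1,\dots,\phi_{k+1}$. These are the values of the dilaton at the real
and complex horizons of the solution with $C=C_0$. The leaf
$\Sigma=\{C=C_0\}$ is a Milnor fibre of type $A_k$. Its homology and
intersection form are \cite{AGV}
\begin{equation}
H_2(\Sigma)=\Bigl\{v\in\mathbb Z^{k+1}:\sum_jv_j=0\Bigr\},\qquad
v\cdot v'=-\sum_jv_jv_j'.
\label{H2}
\end{equation}
The difference $\varepsilon_i-\varepsilon_j$ of two basis vectors is the
sphere swept out by the circles $|x|=|y|$ over a path from $\phi_i$ to
$\phi_j$.

We shall compare (\ref{H2}) with an associative algebra that every
deformation provides. That double brackets encode associative products is
known for linear brackets \cite{PV}, and in a homotopy form in general
\cite{IKV}. We derive the version that we need.

For $p,p'\in\CC^d$, let $\Pi(p,p')g$ be obtained from $\Pi_X(g)$ by putting
$X=p$ to the left of $g$ and $X=p'$ to the right. By antisymmetry,
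$c(\alpha,\beta)=m(\alpha,\beta)-m(\beta,\alpha)$, where $m(\alpha,\beta)$
collects the words in which $\alpha$ precedes $\beta$. Let
$m_{pp'p''}(g,g')$ be its value with $X=p,p',p''$ before, between and after
the two arguments. Define
\[
\HH(p,p')=\{(t,g)\in\CC\oplus\CC^d:\ t\,(p-p')=\Pi(p,p')g\}.
\]

\begin{lemma}\label{Lcat}
The formula
\begin{equation}
(t,g)(t',g')=\bigl(tt',\ tg'+t'g+m_{pp'p''}(g,g')\bigr)
\label{prod}
\end{equation}
defines an associative product $\HH(p,p')\times\HH(p',p'')\to\HH(p,p'')$ with
units $(1,0)\in\HH(p,p)$. If $p$ and $p'$ lie on the same two-dimensional
leaf, then $\HH(p,p')$ has dimension $d-1$ and contains an invertible
element.
\end{lemma}
\noindent\textbf{Proof.} By Theorem \ref{Tjac}, $\Mat_N^d$ has a Poisson
structure invariant under conjugation. Form the semidirect product of
$\mathfrak{gl}_N$ with its cotangent Lie algebroid. On constant sections
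$(T,\alpha)\in\Mat_N\oplus\Mat_N^d$ the anchor and the bracket are
\begin{align}
\rho(T,\alpha)&=[X,T]-\Pi_X(\alpha),\nonumber\\
[(T,\alpha),(T',\alpha')]&=
\bigl([T,T'],\ [T,\alpha']+[\alpha,T']+c(\alpha,\alpha')\bigr).
\label{alg}
\end{align}
In any Lie algebroid the kernel of the anchor at a point is a Lie algebra,
and its dimension is constant along an orbit \cite{DZ}.

At $X=\diag(p_1,\dots,p_N)$ the kernel is
$\bigoplus_{a,b}\HH(p_a,p_b)E_{ab}$, where $E_{ab}$ are the matrix units. For
distinct $a,b,c$, (\ref{alg}) gives $[sE_{ab},s'E_{bc}]=(ss')E_{ac}$ with the
product (\ref{prod}). So the product takes values in the stated space. Since
$[sE_{12},s''E_{34}]=0$, the Jacobi identity for $sE_{12}$, $s'E_{23}$,
$s''E_{34}$ is associativity.

As $p$ and $p'$ move on a two-dimensional leaf, $\diag(p,p')$ stays in one
orbit. The spaces $\HH(p,p)=\CC\oplus\ker\Pi(p,p)$ have dimension $d-1$, so
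$\dim\HH(p,p')+\dim\HH(p',p)$ is constant. Both summands are upper
semicontinuous, so each is locally constant and hence equal to $d-1$.

Thus $\HH$ is a vector bundle over the square of the leaf. Extend the unit of
$\HH(p',p')$ to local sections $s(p)\in\HH(p,p')$ and $s'(p)\in\HH(p',p)$.
For $p$ near $p'$ the products $ss'$ and $s's$ are near the units, so $s$ is
invertible. The leaf is connected, and products of such elements join any two
of its points. $\Box$

\medskip
Let $q\in\Sigma$ be the point $(x,y,\phi)=(C_0,1,0)$. Then $B=\HH(q,q)$ is a
unital algebra of dimension $d-1$. Let $S_0,\dots,S_r$ be its simple left
modules, where $(t,g)$ acts on $S_0=\CC$ by $t$. Their number is at most
$\dim B$, so
\begin{equation}
r\le d-2.
\label{rd}
\end{equation}
Let $n_\kappa\ge1$ be the multiplicity of $S_\kappa$ in a composition series
of the left module $B$. Let $n_{\kappa\lambda}$ be the multiplicity of
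$S_\kappa\otimes S_\lambda^*$ in a composition series of the bimodule $B$.

By Lemma \ref{Lcat} we can cover $\Sigma$ by open sets carrying invertible
sections $s_i(p)\in\HH(p,q)$. The functions $g_{ij}=s_i^{-1}s_j$ take values
in the invertible elements of $B$. Acting on $S_\kappa$, they are the
transition functions of the vector bundle
$\EE_\kappa=\HH(\cdot,q)\otimes_BS_\kappa$. We regard its first Chern class
$\ell_\kappa$ as an integer-valued linear function on $H_2(\Sigma)$.

The next lemma writes the diagonal of $\Sigma\times\Sigma$ as a Chern class.
This device is borrowed from the theory of moduli of sheaves \cite{ES}.

\begin{lemma}\label{Ldiag}
One has $\ell_0=0$, and for $v,v'\in H_2(\Sigma)$
\begin{equation}
\sum_\kappa n_\kappa\ell_\kappa(v)=0,\qquad
\sum_{\kappa,\lambda}n_{\kappa\lambda}\,\ell_\kappa(v)\,\ell_\lambda(v')
=\sum_jv_jv'_j .
\label{key}
\end{equation}
\end{lemma}
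\noindent\textbf{Proof.} The component $t$ is multiplicative, so the
transition functions $t(s_i)^{-1}t(s_j)$ of $\EE_0$ form a coboundary. Hence
$\ell_0=0$.

The first sum in (\ref{key}) is the first Chern class of $\HH(\cdot,q)$. By
Lemma \ref{Lcat} this bundle extends to $\CC^3\setminus Z$, with fibre
$\HH(p,(C(p),1,0))$ at $p$. Since $H^2(\CC^3\setminus Z)=0$, the class
vanishes. The same argument applies to $\HH(q,\cdot)$.

For the second identity it is enough to take $v$ and $v'$ to be spheres. We
have just seen that $c_1(\HH)$ vanishes on $v\times v'$. The maps
$b\mapsto s_i(p)\,b\,s_l(p')^{-1}$ trivialise $\HH$ locally, and the
transition functions are left and right multiplications in $B$. A composition
series of the bimodule $B$ therefore filters $\HH$, with quotients
$\EE_\kappa\boxtimes\EE_\lambda^*$. Consequently
\begin{equation}
\int_{v\times v'}\ch_2(\HH)
=-\sum_{\kappa,\lambda}n_{\kappa\lambda}\,\ell_\kappa(v)\,\ell_\lambda(v').
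\label{ch}
\end{equation}

Let $I$ be the image of the map $(t,g)\mapsto t(p-p')-\Pi(p,p')g$ over
$\Sigma\times\Sigma$. It is a bundle of rank two, isomorphic to
$\CC^{d+1}/\HH$. On $v\times v'$ we thus have $c_1(I)=0$ and
$c_2(I)=-\ch_2(I)=\ch_2(\HH)$.

The bundle $I$ has the holomorphic section $p-p'$, which vanishes exactly on
the diagonal. There $I=T\Sigma$, and the derivative of the section with
respect to $p$ is the identity, so the vanishing is transversal. Hence the
integral of $c_2(I)$ over $v\times v'$ is the intersection number
$v\cdot v'$. Comparing (\ref{ch}) with (\ref{H2}) gives (\ref{key}). $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{Tno}.}
(1) The right hand side of the second identity in (\ref{key}) is a form of
rank $k$. So $\ell_1,\dots,\ell_r$ span a space of dimension $k$. By the
first identity they are linearly dependent. Hence $r\ge k+1$, and (\ref{rd})
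gives $d\ge k+3$.

\smallskip
(2) Consider the algebroid (\ref{alg}) with $N=3$ along the submanifold of
points $\diag(p,q,q)$, $p\in\Sigma$. For a covector field $g(p)\in\CC^d$ and
a section $s$ of $\HH(\cdot,q)$, define $\nabla_gs$ by
\[
[(0,g)E_{11},\,sE_{12}]=(\nabla_gs)E_{12}.
\]
The bracket is defined because both anchors are tangent to the submanifold.
Since $sE_{12}$ has zero anchor, $\nabla_gs$ is again a section of
$\HH(\cdot,q)$, and it is linear over functions in $g$. In $s$ it obeys the
Leibniz rule along the vector field $-\Pi(p,p)g$.

The Jacobi identity gives $[\nabla_g,\nabla_{g'}]=\nabla_{[g,g']}$. It also
gives $\nabla_g(sb)=(\nabla_gs)b$ for $b\in B$, because the constant section
$bE_{23}$ commutes with $(0,g)E_{11}$. So $\nabla_g$ acts on every
$\EE_\kappa$.

In a decoupled deformation the forms $dx,dy,d\phi$ span a subalgebroid. Its
anchor maps onto $T\Sigma$, and the kernel is spanned by the central section
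$dC$. Since $\Sigma$ is affine, the anchor has a holomorphic right inverse
$h$. For vector fields $\chi,\chi'$ we have
$[h\chi,h\chi']-h[\chi,\chi']=F(\chi,\chi')\,dC$ with a scalar two-form $F$.
Then $\chi\mapsto\nabla_{h\chi}$ is a connection on $\EE_\kappa$ with
curvature $F\,\nabla_{dC}$. The endomorphism $\nabla_{dC}$ is parallel, so
its trace is constant. Every $\ell_\kappa$ is therefore represented by a
constant multiple of the same form $F$. As the $\ell_\kappa$ span a space of
dimension $k$, we get $k\le1$.

\smallskip
(3) By (\ref{prod}), the commutator in $B$ is the Lie bracket $c$ on
$\ker\Pi(q,q)$. This space is spanned by $dC$ and the $d\psi_j$, and in an
abelian deformation the $d\psi_j$ are central. So $B$ is commutative. The
$S_\kappa$ are then characters, and
$n_{\kappa\lambda}=n_\kappa\delta_{\kappa\lambda}$.

For $v=\varepsilon_1-\varepsilon_j$, the identities (\ref{key}) read
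$\sum n_\kappa\ell_\kappa(v)=0$ and $\sum n_\kappa\ell_\kappa(v)^2=2$. Hence
$\ell_\kappa(v)=1$ for one index $\kappa_j$, $\ell_\kappa(v)=-1$ for one
index $\lambda_j$, both indices have multiplicity one, and all other values
vanish. The scalar product of $\varepsilon_1-\varepsilon_i$ and
$\varepsilon_1-\varepsilon_j$ is $1$ for $i\neq j$. So exactly one of the
equalities $\kappa_i=\kappa_j$ and $\lambda_i=\lambda_j$ holds. It follows
that either all $\kappa_j$ coincide and the $\lambda_j$ are distinct, or the
reverse. In other words, the nonzero $\ell_\kappa$ are the coordinate
functions with a common sign:
\begin{equation}
\{v_1,\dots,v_{k+1}\}\qquad\mbox{or}\qquad\{-v_1,\dots,-v_{k+1}\}.
\label{set}
\end{equation}

Now let the deformation be Lorentzian. Conjugation $\tau(p)=\bar p$ preserves
$\Sigma$ and fixes $q$. By the reality of $S$ and Lemma \ref{Lfree}, the
polynomials $\Pi$ and $c$ are unchanged when all words are reversed and all
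coefficients are conjugated. This means that
\[
\overline{\Pi(p,p')}=\Pi(\bar p',\bar p),\qquad
\overline{m_{pp'p''}(g,g')}=-m_{\bar p''\bar p'\bar p}(\bar g',\bar g).
\]
Therefore $(t,g)^\dagger=(\bar t,-\bar g)$ is an antilinear map
$\HH(p,p')\to\HH(\bar p',\bar p)$ which reverses products. On $B$ it defines
a permutation $\kappa\mapsto\kappa'$ of the characters by
$S_\kappa(b^\dagger)=\overline{S_{\kappa'}(b)}$.

The sections $(s_i(\bar p)^\dagger)^{-1}$ also trivialise $\HH(\cdot,q)$, and
their transition functions are $(g_{ij}(\bar p)^\dagger)^{-1}$. So
$\EE_\kappa$ is the conjugate dual of the line bundle $\tau^*\EE_{\kappa'}$,
and $\ell_\kappa=\tau^*\ell_{\kappa'}$. Thus $\tau^*$ preserves the set
(\ref{set}).

On the other hand, $\tau$ conjugates the paths in the $\phi$ plane and
reverses the orientation of the circles $|x|=|y|$. Hence
$\tau^*v_j=-v_{\bar\jmath}$, where $\phi_{\bar\jmath}=\bar\phi_j$. If
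(\ref{set}) is preserved, then $v_i+v_{\bar\jmath}$ vanishes on the lattice
(\ref{H2}) for some $i$. This is possible only for $k+1=2$. $\Box$

\medskip
In Euclidean signature the conjugation is
$(x,y,\phi)\mapsto(\bar y,\bar x,\bar\phi)$. It preserves the orientation of
the circles, so the last obstruction is absent, in agreement with the real
form found in section 3.

\section{Conclusions}
Dilaton gravity with any polynomial potential $V$ has a Moyal deformation
with ordinary gauge symmetries. Among the actions (\ref{act}), the least
number of gauge fields is exactly $\deg V+3$, which is two more than the
number of complex horizons of a generic solution. For potentials which
survive the commutative limit, the bound extends the negative result of
\cite{VFG} to all degrees and to all terms without derivatives. The models of
\cite{CC,V05} are exceptional in two respects: only affine potentials allow
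the additional fields to decouple, and only they have abelian Lorentzian
deformations.

Our analysis is classical. The obstructions concern star-polynomial actions
of the form (\ref{act}). The extension to analytic potentials is formal in
$\theta$, and we do not claim that its field content is minimal. It remains
open whether a Lorentzian deformation with $\deg V\ge2$ exists when the
additional fields stay non-abelian at $\theta=0$. As in \cite{V05}, the
construction of a gauge invariant line element is also open.

\end{document}
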